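\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathsf{NN}}
\newcommand{\HNN}{\mathsf{HNN}}
\newcommand{\kNN}{\mathsf{kNN}}
\newcommand{\mpPTF}{\mathsf{mpPTF}}
\newcommand{\LDL}{\mathsf{LDL}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

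\title{Nearest Neighbor Complexity and the Weights of Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearest neighbor representation gives each point of the Boolean cube the label of the closest of a set of anchors. DiCicco, Podolskii and Reichman proved that, after closing under substitution of variables, polynomially many real anchors compute exactly the min-plus polynomial threshold functions of polynomial size, while Boolean anchors compute exactly those that also have polynomial weights.

We strengthen this theorem in two ways. First, we remove the closure for real anchors. Second, we show that the two classes are exponentially far apart already on a single threshold gate, and we determine the trade-off between anchors and precision for an explicit family of gates. If the gate compares the sum of $N$ numbers of $d$ bits with its mean value, then the least number $m$ of anchors with $b$-bit coordinates satisfies $\log m=\widetilde\Theta(1+\min\{N,d/b\})$, for every $b$ above a constant multiple of $\log(Nd)$. In particular, an $n$-variate function with two real anchors can require $2^{\widetilde\Omega(\sqrt n)}$ anchors of logarithmic precision. The same lower bound holds for linear decision lists with polynomial weights. An extension to arbitrary rational anchors disproves the conjecture of Kilic, Sima and Bruck that every threshold function has a representation of polynomial size and logarithmic resolution.
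\end{abstract}

\section{Introduction}

A classifier with real parameters uses two resources: the number of parameters and their precision. In some models the first can stand in for the second. A threshold gate may need exponentially large weights, but Goldmann, H\aa stad and Razborov~\cite{GHR} showed that it can always be replaced by a depth-two circuit of polynomially many gates with small weights. We ask whether the nearest neighbor rule allows a similar exchange.

A \emph{nearest neighbor representation} of a Boolean function $f$ is a set of labeled points in $\RR^n$, the \emph{anchors}, such that the anchors closest to any $x\in\{0,1\}^n$ have label $f(x)$. The model is due to Hajnal, Liu and Tur\'an~\cite{HLT}. Write $\NN$ and $\HNN$ for the functions having polynomially many real and Boolean anchors, respectively. DiCicco, Podolskii and Reichman~\cite{DPR} described these classes in terms of min-plus polynomial threshold functions ($\mpPTF$s) with unbounded and with polynomial weights:
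\begin{equation}\label{eq:DPR}
\overline{\NN}=\mpPTF(\infty),\qquad \overline{\HNN}=\mpPTF(\poly(n)).
\end{equation}
The bar denotes closure under identifying and fixing variables. They left open whether the first equality needs the closure, and whether the two classes in~\eqref{eq:DPR} differ. The simplest functions on which they could differ are those with two real anchors, which are the threshold functions. Kilic, Sima and Bruck~\cite{KSB24} conjectured that for all of these, polynomially many anchors of logarithmic resolution are enough.

\paragraph{Our results}
We first show that $\NN=\mpPTF(\infty)$, with no closure (Theorem~\ref{th:closure}). The construction doubles the number of terms and controls precision. It therefore also identifies the second class in~\eqref{eq:DPR} with the functions having polynomially many anchors of logarithmic bit-complexity.

Our main result is a lower bound (Theorem~\ref{th:lower}) for the threshold function $\SUM_{N,d}$, which compares the sum of $N$ numbers of $d$ bits with its mean value. Together with two constructions (Theorem~\ref{th:upper}), it shows that the least number $m$ of anchors of bit-complexity $b$ satisfies
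\[
\log m=\widetilde\Theta\bigl(1+\min\{N,\,d/b\}\bigr)
\]
for all even $N$, all $d$, and all $b$ above a constant multiple of $\log n$, where $n=Nd$. So a function with two real anchors can need $2^{\widetilde\Omega(\sqrt n)}$ terms in any $\mpPTF$ with polynomial weights. At the other end of the range, quasi-polynomially many anchors can still need $\widetilde\Omega(n)$ bits per coordinate, which is optimal over all threshold functions up to logarithmic factors. The lower bound holds for linear decision lists as well.

Finally, we extend the lower bound to rational anchors whose coordinates have unrelated denominators (Theorem~\ref{th:rational}). This is the setting of the conjecture in~\cite{KSB24}, which we refute with a bound of $2^{\widetilde\Omega(n^{1/4})}$.

We do not determine the whole trade-off for the \emph{hardest} threshold function. With $m$ anchors, our upper and lower bounds on its bit-complexity differ by a factor of $\widetilde O(\log m)$.

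\paragraph{Related work}
Min-plus threshold functions were studied by Hansen and Podolskii~\cite{HP}. The lower bounds for them in~\cite{HP,DPR} come from sign-rank, or from the fact that short linear decision lists have large monochromatic rectangles~\cite{TV,CMMS}. Neither method can apply to a threshold function, which has sign-rank at most two and is itself a decision list of length one. Exponential bounds for threshold functions with Boolean anchors are known~\cite{HLT,Anthony}, but they concern gates with unit weights and disappear under closure.

The question of low-resolution representations for threshold functions was raised in~\cite{KSB23}. It was answered positively for comparison, equality and odd-max-bit in~\cite{KSB24}. Chattopadhyay, Mahajan, Mande and Saurabh~\cite{CMMS} asked whether weights matter in linear decision lists. More recently, Podolskii and Prior~\cite{PP} studied the alternation depth of such lists, and Redina~\cite{Redina} bounded the change in size and precision when a few values of a function are altered.

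Our proof borrows several ideas. Lemma~\ref{lem:product} is an optimal transport argument that extends the rectangle property of~\cite{TV,CMMS}; transport problems whose cost is a minimum of affine functions appear in~\cite{KL}. The final step builds an input that looks locally like an accepted one, as in the depth-three lower bounds of~\cite{HJP}. The log-determinant estimate in Lemma~\ref{lem:partition} follows the analysis of online leverage scores~\cite{CMP}, and Lemma~\ref{lem:decomp} compares minimizers of submodular functions in the manner of~\cite{Topkis}. The upper bounds adapt standard carry arguments for threshold circuits (see, e.g.,~\cite{Hofmeister}).

\paragraph{Organization}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:closure} removes the closure. Section~\ref{sec:tradeoff} states the trade-off and its consequences, and Section~\ref{sec:lower} proves the lower bound. The remaining proofs are in Appendix~\ref{sec:proofs}.

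\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $\Delta(x,p)=\|x-p\|^2$, and $[K]=\{1,\dots,K\}$. A \emph{form} is an affine function. The symbols $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide fixed powers of $\log n$, where $n\ge2$ is the number of variables.

\subsection{Boolean functions}

\begin{definition}
An \emph{$\NN$ representation} of $f:\{0,1\}^n\to\{0,1\}$ is a finite set of anchors in $\RR^n$, labeled $0$ or $1$, such that for every $x$ all anchors nearest to $x$ have label $f(x)$. It has \emph{bit-complexity} $b$ if all coordinates are integer multiples of $2^{-b}$ of absolute value at most $2^b$. It has \emph{resolution} $r$ if each coordinate is a fraction whose numerator and denominator have absolute value at most $2^r$.
\end{definition}

Up to an additive constant, resolution is the measure used in~\cite{KSB24}. It is the more permissive of the two, since the coordinates need not have a small common denominator.

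\begin{definition}
An \emph{$\mpPTF$} is a function $\ind[\min_i L_i(x)\le\min_j R_j(x)]$, where the $L_i$ and $R_j$ are forms with integer coefficients, called its \emph{terms}. A \emph{linear decision list} of length $m$ has queries $q_1(x)\ge0,\dots,q_m(x)\ge0$, given by forms with integer coefficients, and an output bit for each query. It returns the bit of the first true query, or $0$ if there is none. In both models the \emph{maximum weight} $W\geq 1$ bounds the absolute values of all coefficients.
\end{definition}

\begin{definition}
For even $N$, the function $\SUM_{N,d}$ has $n=Nd$ variables, read as the binary digits of numbers $X_1,\dots,X_N\in\{0,\dots,2^d-1\}$. Its value is
\[
\ind\bigl[X_1+\dots+X_N\ge N(2^d-1)/2\bigr].
\]
\end{definition}

This is a threshold function, so two real anchors represent it. For $d=1$ it is majority, and for $N=2$ it is the comparison of two numbers, up to negating variables.

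\subsection{Function classes}

The classes $\NN$, $\NN_{\log}$ and $\HNN$ consist of the functions with polynomially many anchors that are, respectively, real, of bit-complexity $O(\log n)$, and Boolean. The closure $\overline{C}$ of a class $C$ contains the functions obtained from members of $C$ on $\poly(n)$ variables by identifying variables and fixing them to constants. The class $\mpPTF(\infty)$ allows polynomially many terms, and $\mpPTF(\poly(n))$ also requires polynomial weights. The corresponding classes for linear decision lists are $\LDL$ and $\widehat{\LDL}$. Finally, $\THR$ is the class of threshold functions.

\subsection{Probabilistic tools}

Let $x$ be uniform in $\{\pm1\}^n$. We use Chernoff's bound, Hoeffding's bound $\Pr[|\langle v,x\rangle|>u\|v\|]\le2e^{-u^2/2}$, and the following two results.

\begin{fact}[Hanson--Wright inequality, see~\cite{RV}]\label{fact:HW}
There is an absolute constant $c>0$ such that for every real $n\times n$ matrix $A$ and every $u>0$,
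\[
\Pr\bigl[|x^\top Ax-\tr A|\ge u\bigr]\le2\exp\bigl(-c\min\{u^2/\|A\|_F^2,\ u/\|A\|_{\mathrm{op}}\}\bigr).
\]
\end{fact}

\begin{fact}[Switching lemma~\cite{Hastad}, see~{\cite[Section 4.4]{ODonnell}}]\label{fact:switch}
There is an absolute constant $c_0\ge1$ with the following property. In a CNF of width at most $h$, independently leave each variable free with probability $\pi$ and otherwise fix it uniformly at random. For every $D>0$, the restricted function has decision tree depth greater than $D$ with probability at most $(c_0\pi h)^D$.
\end{fact}

\section{Min-plus PTFs vs.\ nearest neighbors, without closure}\label{sec:closure}

The simulation of an $\mpPTF$ by real anchors in~\cite{DPR} uses one extra coordinate to produce the constant terms. An input variable can play this role if its two values are treated separately.

\begin{theorem}\label{th:closure}
\[
\NN=\mpPTF(\infty),\qquad \NN_{\log}=\overline{\HNN}=\mpPTF(\poly(n)).
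\]
More precisely, an $\mpPTF$ with $m$ terms and maximum weight $W$ has an $\NN$ representation, in the same $n$ dimensions, with at most $2m$ anchors and bit-complexity $O(\log(nW))$. Conversely, $m$ anchors of bit-complexity $b$ give an $\mpPTF$ with $m$ terms and maximum weight $n2^{O(b)}$.
\end{theorem}

The proof is in Appendix~\ref{app:closure}. It also removes the closure from the characterization of $k$-nearest neighbors in~\cite{DPR} (Remark~\ref{rem:kNN}).

\section{Anchors vs.\ precision}\label{sec:tradeoff}

\subsection{The trade-off}

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ such that the following holds. If $\SUM_{N,d}$ is computed by an $\mpPTF$ with $m$ terms, or by a linear decision list of length $m$, with maximum weight $W$, then
\[
\log(mn)\ \ge\ \frac{c}{\log n}\cdot\min\Bigl\{N,\ \frac{d}{\log(nW)}\Bigr\}.
\]
\end{theorem}

Each term of the minimum is matched by a construction, given in Appendix~\ref{app:upper}.

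\begin{theorem}\label{th:upper}
\begin{enumerate}
\item[(a)] Let $f$ be a nonconstant threshold function whose weights and threshold are integers of absolute value less than $2^D$. For every integer $\ell\ge1$, it has an $\mpPTF$ with $n^{O(\lceil D/\ell\rceil)}$ terms and maximum weight $2^\ell\poly(n,D)$.
\item[(b)] $\SUM_{N,d}$ has an $\mpPTF$ with $d\,2^{O(N\log N)}$ terms and maximum weight $\poly(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
There is a constant $C$ such that for all $b\ge C\log n$, the least number $m$ of anchors of bit-complexity $b$ representing $\SUM_{N,d}$ satisfies $\log m=\widetilde\Theta(1+\min\{N,d/b\})$.
\end{corollary}

\begin{proof}
Pass between anchors and terms by Theorem~\ref{th:closure}. The lower bound follows from Theorem~\ref{th:lower} and $m\ge2$. For the upper bound, take the better of Theorem~\ref{th:upper}(b) and Theorem~\ref{th:upper}(a) with $D=d+\lceil\log N\rceil$ and $\ell=\Theta(b)$.
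\end{proof}

Taking $N=d$ in Theorem~\ref{th:lower} gives the following.

\begin{corollary}\label{cor:sep}
\[
\THR\not\subseteq\overline{\HNN},\qquad \THR\not\subseteq\widehat{\LDL}.
\]
More precisely, an explicit function with two real anchors requires size $2^{\widetilde\Omega(\sqrt n)}$ as an $\mpPTF$ or as a linear decision list with polynomial weights. In particular, $\overline{\HNN}\subsetneq\NN$ and $\widehat{\LDL}\subsetneq\LDL$.
\end{corollary}

We can also fix the number of anchors and ask for the precision.

\begin{corollary}\label{cor:worst}
For $m\ge4$, let $b$ be the least bit-complexity with which every threshold function of $n$ variables can be represented by at most $m$ anchors. Then
\[
\Omega\Bigl(\frac{n}{\log^2(mn)\log^2n}\Bigr)\ \le\ b+\log n\ \le\ O\Bigl(\frac{n\log^2n}{\log m}+\log n\Bigr).
\]
In particular, $b=\widetilde\Theta(n)$ whenever $m$ is at most quasi-polynomial in $n$.
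\end{corollary}

\begin{proof}
Let $N$ be the least even integer greater than $\log(mn)\log(n)/c$. If $N>n$, the lower bound is trivial. Otherwise apply Theorem~\ref{th:lower} to $\SUM_{N,\lfloor n/N\rfloor}$, padded with unused variables. By the choice of $N$, the minimum must be attained by its second term, which gives the lower bound.

Every threshold function has integer weights of $D=O(n\log n)$ bits~\cite{Muroga}. If $m$ is below a suitable fixed power of $n$, apply Theorem~\ref{th:closure} to this $\mpPTF$ with two terms. Otherwise first apply Theorem~\ref{th:upper}(a) with $\ell=O(1+D\log n/\log m)$.
\end{proof}

\subsection{Rational anchors}

Small resolution does not imply small integer weights, so the conjecture of~\cite{KSB24} needs one further argument. It is given in Appendix~\ref{app:rational}.

\begin{theorem}\label{th:rational}
There is an absolute constant $c>0$ such that every $\NN$ representation of $\SUM_{N,d}$ with $m$ anchors and resolution $r\ge1$ satisfies
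\[
\log(mn)\ \ge\ c\cdot\min\Bigl\{\frac{N}{\log n},\ \Bigl(\frac{d}{r\log n}\Bigr)^{1/3}\Bigr\}.
\]
In particular, for $d=N^3$, resolution $O(\log n)$ requires $2^{\Omega(n^{1/4}/\log n)}$ anchors.
\end{theorem}

\section{The lower bound}\label{sec:lower}

We now encode bits by $\pm1$. The set $V$ of variables consists of \emph{levels} $0,\dots,d-1$, each of size $N$. For $Z\subseteq V$, let $S_Z(x)$ be the sum of the variables in $Z$, with weight $2^j$ on level $j$, and let $S=S_V$. Then $\SUM_{N,d}(x)=\ind[S(x)\ge0]$. A vector indexed by a subset of $V$ is padded with zeros when needed.

The plan is as follows. We split the variables at random into parts $Z_0,\dots,Z_K$. A small representation yields a polytope whose Boolean points all satisfy $S=0$ and which contains a product of large sets, one for each part. Fixing $Z_1,\dots,Z_K$ at random within these sets leaves some slack in each defining inequality. We show that, measured against its slack, each inequality is the sum of three pieces: a combination of a few forms common to all inequalities, a sparse form, and a form of small norm. We then modify the input on $Z_0$ so that $S$ changes while all three pieces stay under control. The new point lies in the polytope, which is a contradiction.

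Throughout, we put
\[
t=\lceil10\ln(mn)\rceil,\qquad w=\ln(nW),\qquad K=\kappa t,\qquad p=\frac1{2K},
\]
and we assume that
\begin{equation}\label{eq:assume}
N\ge\Lambda\,t\ln n,\qquad d\ge\Lambda\,wt\ln n .
\end{equation}
Here $\kappa$ is a large constant integer, and $\Lambda$ is a constant that is large in terms of $\kappa$. In this section, constants hidden by $O(\cdot)$ depend on neither. Note that~\eqref{eq:assume} makes $n$ large and gives $2K\le N$ and $wt\le d$.

\subsection{Dense sets and products}

A \emph{transversal} is a set with exactly one variable from each level. A nonempty signed sum of distinct powers of two is nonzero. Hence
\begin{equation}\label{eq:inj}
\text{if $x\ne y$ differ only inside one transversal, then } S(x)\ne S(y).
\end{equation}

\begin{definition}
A \emph{part} is a set $Z\subseteq V$ with at least six variables on every level. For a part $Z$, a set $C\subseteq\{\pm1\}^Z$ is \emph{dense} if $S_Z$ is constant on $C$ and $|C|\ge e^{-t}2^{|Z|-d}$.
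\end{definition}

Let $C$ be dense, and let $E$ be an event that does not depend on the variables of some transversal in $Z$. By~\eqref{eq:inj}, deleting these variables is injective on $C$, so
\begin{equation}\label{eq:dense}
\Pr_{x\in C}[E]\ \le\ e^{t}\Pr_{x\in\{\pm1\}^Z}[E].
\end{equation}
We split every part into three \emph{thirds}, each containing a transversal. Then~\eqref{eq:dense} applies to every event that depends on at most two thirds.

\begin{lemma}\label{lem:product}
Let $Z_0,\dots,Z_K$ be a partition of $V$ into parts, and let $L_1,\dots,L_M$ be real forms with $M\le(m+1)^2$. There are an index $i$ and dense sets $C_k\subseteq\{\pm1\}^{Z_k}$ such that every $x\in C_0\times\dots\times C_K$ satisfies $S(x)=0$ and $L_i(x)=\min_jL_j(x)$.
\end{lemma}

\begin{proof}
Let $x$ be uniform. Every $S_Z$ takes at most $N2^d$ values. Since $N$ is even, $S$ is distributed as the difference of two independent copies of one such variable, so $\Pr[S=0]\ge2^{-d}/N$. Call a value of $S_{Z_k}$ \emph{rare} if its probability is below $2^{-d}/n^3$. Then $S_{Z_k}$ is rare with probability at most $N/n^3$. Given the variables in $Z_k$, the event $S=0$ has probability at most $2^{-d}$ by~\eqref{eq:inj}. As $(K+1)N/n^3<1/N$, there are values $\theta_0,\dots,\theta_K$, none of them rare, with sum zero. Let $\Omega_k=\{x_k\in\{\pm1\}^{Z_k}:S_{Z_k}(x_k)=\theta_k\}$.

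Consider the distributions of pairs $(x,I)\in\prod_k\Omega_k\times[M]$ in which each block $x_k$ is uniform on $\Omega_k$. Choose one that minimizes $\mathbb E[L_I(x)]$. Pick $i$ with $\Pr[I=i]\ge1/M$, and let $C_k$ be the support of $x_k$ given $I=i$. Then $|C_k|/|\Omega_k|=\Pr[x_k\in C_k]\ge1/M$. Since $Mn^3\le e^t$, the set $C_k$ is dense.

Now replace the law of $x$ given $I=i$ by the product of its block marginals. Each $x_k$ stays uniform. The objective is unchanged, because $L_i$ is a sum of functions of single blocks. In this new minimizer, $(x,i)$ has positive probability for every $x\in\prod_kC_k$. If $L_j(x)<L_i(x)$ for such an $x$, moving this probability to $(x,j)$ would decrease the objective.
\end{proof}

\subsection{Forms that are nearly constant on a dense set}

Let $\delta>0$ be a small absolute constant, fixed in the next proof. A vector $v\in\RR^Z$ is \emph{thin} on $C\subseteq\{\pm1\}^Z$ if some interval of length $1$ contains $\langle v,x\rangle$ for at least a $1-\delta$ fraction of $x\in C$.

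\begin{lemma}\label{lem:thin}
Let $C$ be dense, and let $G$ be a matrix with $\rho$ rows, each thin on $C$ and of norm at most $e^{2w}$. Then $\ln\det(I+GG^\top)=O(wt+\rho)$.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank $\ell$ in $\RR^Z$. The thirds of $Z$ split $P$ into nine blocks. Each has operator norm at most $1$ and squared Frobenius norm at most $\ell$. If $x^\top Px\le\ell/2$, then the quadratic form of some block deviates by at least $\ell/18$ from its mean over the cube. This form depends on at most two thirds. By Fact~\ref{fact:HW} and~\eqref{eq:dense}, there is an absolute constant $c_1>0$ with
\begin{equation}\label{eq:smallball}
\Pr_{x\in C}\bigl[\|Px\|^2\le\ell/2\bigr]\le18e^{t-c_1\ell}.
\end{equation}

We claim that, for a suitable constant $c_2$, any $j\ge c_2t$ rows of $G$ form a matrix with at most $j/2$ singular values above $10$. Suppose not. By Markov's inequality, at least half of the points of $C$ miss at most $2\delta j$ of the $j$ intervals. So we can delete $\lfloor2\delta j\rfloor$ rows in such a way that all remaining intervals are hit on a set $C'\subseteq C$ with
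\[
|C'|/|C|\ \ge\ \tfrac12\tbinom{j}{\lfloor2\delta j\rfloor}^{-1}\ \ge\ \tfrac12e^{-c_1j/8}.
\]
Here we fix $\delta\le1/100$ small enough for the last inequality. By interlacing, the remaining matrix $G'$ has at least $j/4+1$ singular values above $10$. Fix $x^0\in C'$. In the span of the corresponding right singular vectors, take the subspace orthogonal to $x^0$. The projection $P$ onto it has rank $\ell\ge j/4$. For all $x\in C'$,
\[
\|Px\|=\|P(x-x^0)\|\le\|G'(x-x^0)\|/10\le\sqrt j/10 .
\]
Now~\eqref{eq:smallball} gives $\frac12e^{-c_1j/8}\le18e^{t-c_1j/4}$, which is false for large $c_2$. This proves the claim.

For a set $R$ of $j$ rows, let $\vol(R)^2$ be their Gram determinant, that is, the product of their $j$ squared singular values. If $j<c_2t$, then $\vol(R)^2\le e^{4c_2wt}$. Otherwise let $i\le j/2$ be the number of singular values above $10$. The product of their squares is at most the sum of the principal $i\times i$ minors of the Gram matrix. Therefore
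\[
\vol(R)^2\ \le\ 100^j\cdot2^j\max_{R'\subseteq R,\ |R'|=i}\vol(R')^2 .
\]
By induction, $\vol(R)^2\le200^{2|R|}e^{4c_2wt}$ for all $R$. Finally,
\[
\det(I+GG^\top)=\sum_R\vol(R)^2\le(1+200^2)^\rho e^{4c_2wt}.\qedhere
\]
\end{proof}

\subsection{A random partition}

Lemma~\ref{lem:thin} describes a family of forms on a single part. For a random partition, we can transfer this information to all the variables.

Fix a set $\cF\subseteq[-W,W]^V$ of at most $e^{t/2}$ vectors. Let $\cF^*$ consist of all vectors $v/\beta$, where $v\in\cF$ and $\beta$ is an integer power of two in $[1/K,4nW]$. Then $|\cF^*|\le e^t$, and its members have norm at most $e^{2w}$. For $R\subseteq\cF^*$ and $Z\subseteq V$, let $G_{R,Z}$ be the matrix whose rows are the vectors of $R$ restricted to $Z$. For $H\subseteq V$ define
\[
\varphi(R,H)=\ln\det\bigl(I+p\,G_{R,V\setminus H}\,G_{R,V\setminus H}^\top\bigr),
\qquad
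\Phi(R)=\min_{H\subseteq V}\bigl(\varphi(R,H)+p|H|\bigr).
\]

In $\RR^{\cF^*}\oplus\RR^V$, with standard basis vectors $e_v$ and $e_a$, the number $\varphi(R,H)$ is the logarithm of the Gram determinant of the independent vectors $(e_v,\sqrt p\,v)$ for $v\in R$ and $(0,e_a)$ for $a\in H$. Adding a vector multiplies a Gram determinant by its squared distance from the span of the others, and this distance decreases as the span grows. Hence $\varphi$ is submodular:
\begin{equation}\label{eq:submod}
\varphi(R,H)+\varphi(R',H')\ \ge\ \varphi(R\cup R',H\cup H')+\varphi(R\cap R',H\cap H').
\end{equation}
The same description shows that, for $v\notin R$,
\begin{equation}\label{eq:ridge}
\varphi(R\cup\{v\},H)-\varphi(R,H)=\ln\min_{\alpha\in\RR^R}\Bigl(1+\|\alpha\|^2+p\bigl\|v|_{V\setminus H}-\alpha^\top G_{R,V\setminus H}\bigr\|^2\Bigr)\ \ge\ 0 .
\end{equation}
So $\Phi$ is monotone and $\Phi(\emptyset)=0$. Applying~\eqref{eq:submod} to minimizers for $R$ and $R'$ shows that $\Phi$ is submodular too.

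\begin{lemma}\label{lem:partition}
There is a partition of $V$ into parts $Z_0,\dots,Z_K$ such that $Z_0$ has at least $N/4$ variables on every level and the following holds. If $R_1,\dots,R_K\subseteq R\subseteq\cF^*$ and each member of $R$ lies in at least $K/2$ of the sets $R_k$, then
\[
\Phi(R)\ \le\ \frac6K\sum_{k=1}^K\ln\det\bigl(I+G_{R_k,Z_k}G_{R_k,Z_k}^\top\bigr)+12|R| .
\]
\end{lemma}

\begin{proof}
Assign the variables independently, to each of $Z_1,\dots,Z_K$ with probability $p$ and to $Z_0$ with probability $1/2$. By Chernoff's bound and~\eqref{eq:assume}, all the size requirements hold with probability at least $3/4$.

Fix $R\ne\emptyset$ and $R_1,\dots,R_K\subseteq R$, and assign the variables one at a time. Let $u_{k,a}\in\RR^{R_k}$ be column $a$ of $G_{R_k,V}$. Let $M_{k,a}=I+\sum_{a'} u_{k,a'}u_{k,a'}^\top$, summed over the $a'\in Z_k$ that precede $a$. Let $M_k=I+G_{R_k,Z_k}G_{R_k,Z_k}^\top$ be the final matrix. Put
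\[
\lambda_{k,a}=u_{k,a}^\top M_{k,a}^{-1}u_{k,a},\qquad A_k=p\sum_{a\in V}\min\{1,\lambda_{k,a}\}.
\]
Assigning $a$ to $Z_k$ multiplies the $k$th determinant by $1+\lambda_{k,a}$. Given the past, the step for $a$ therefore multiplies the reciprocal of the product of all $K$ determinants by a factor of expectation
\[
1-p\sum_k\frac{\lambda_{k,a}}{1+\lambda_{k,a}}\ \le\ \exp\Bigl(-\frac p2\sum_k\min\{1,\lambda_{k,a}\}\Bigr).
\]
Thus $\exp\bigl(\sum_k(A_k/2-\ln\det M_k)\bigr)$ has expectation at most $1$. By Markov's inequality,
\begin{equation}\label{eq:mart}
\sum_kA_k\ \le\ 2\sum_k\ln\det M_k+6K|R|
\end{equation}
fails with probability at most $e^{-3K|R|}$. There are at most $(e^t2^K)^\rho$ choices of $R,R_1,\dots,R_K$ with $|R|=\rho$, and $\sum_{\rho\ge1}(e^t2^Ke^{-3K})^\rho<1/4$. So some partition meets the size requirements and satisfies~\eqref{eq:mart} for all choices.

For this partition, bound $\Phi(R_k)$ using $H=\{a:\lambda_{k,a}>1\}$. We have $M_k\succeq M_{k,a}\succeq I$, and $\ln\det(M_k+X)\le\ln\det M_k+\tr(M_k^{-1}X)$ for $X\succeq0$. Hence
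\[
\varphi(R_k,H)\le\ln\det\Bigl(M_k+p\sum_{a\notin H}u_{k,a}u_{k,a}^\top\Bigr)\le\ln\det M_k+p\sum_{a\notin H}\lambda_{k,a},
\]
which gives $\Phi(R_k)\le\ln\det M_k+A_k$.

Finally, order $R$ and write $\Phi(R)$ as the sum of the nonnegative increments of its members. By submodularity, $\Phi(R_k)$ is at least the sum of these increments over $R_k$. So $\sum_k\Phi(R_k)\ge(K/2)\Phi(R)$, and the lemma follows from~\eqref{eq:mart}.
\end{proof}

From now on, fix the partition given by Lemma~\ref{lem:partition}. It depends on $\cF$, but not on the dense sets below.

\begin{lemma}\label{lem:decomp}
Let $C_k\subseteq\{\pm1\}^{Z_k}$ be dense for $k\in[K]$. Let $\cT\subseteq\cF^*$ be such that for each $v\in\cT$, the restriction $v|_{Z_k}$ is thin on $C_k$ for at least half of the $k\in[K]$. Then there are a matrix $G$ with columns indexed by $V$ and a set $H\subseteq V$ of size $O(Kwt)$ with the following properties.
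\begin{enumerate}
\item[(a)] For every $v\in\cT$ there are $B\subseteq V$ and vectors $\alpha,\xi$ such that $v=\alpha^\top G+\xi$ outside $H\cup B$, and
\[
|B|=O(K),\qquad\|\alpha\|=O(1),\qquad\|\xi\|=O(\sqrt K).
\]
\item[(b)] The vectors in $\{0,\pm1\}^V$ that vanish on $H$ can be colored with at most $2^{d/10}$ colors so that $\|G(u-u')\|\le1$ whenever $u$ and $u'$ have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\subseteq\cT$, let $R_k$ be the set of its members that are thin on $C_k$. Lemmas~\ref{lem:thin} and~\ref{lem:partition} give $\Phi(R)\le\frac\tau2(wt+|R|)$ for an absolute constant $\tau$. Choose $R\subseteq\cT$ maximizing $\Phi(R)-\tau|R|$. The maximum is nonnegative, so $|R|\le wt$ and $\Phi(R)\le\tau wt$. Let $G=G_{R,V}$.

Choose $H$ minimizing $\varphi(R,H)+\frac p2|H|$; note that the penalty is halved. This minimum is at most $\Phi(R)$. Hence $\varphi(R,H)\le\tau wt$ and $|H|\le4\tau Kwt$.

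(a) The case $v\in R$ is trivial, so let $v\notin R$ and $R^+=R\cup\{v\}$. Let $H'$ attain the minimum defining $\Phi(R^+)$, and put $B=H'\setminus H$. By the choice of $R$,
\[
\varphi(R^+,H')+p|H'|\ \le\ \Phi(R)+\tau\ \le\ \varphi(R,H\cap H')+p|H\cap H'|+\tau .
\]
Combining this with~\eqref{eq:submod} for the pairs $(R^+,H')$ and $(R,H)$ gives
\[
\varphi(R^+,H\cup B)-\varphi(R,H)+p|B|\le\tau .
\]
By the choice of $H$, we have $\varphi(R,H)\le\varphi(R,H\cup B)+\frac p2|B|$. Therefore
\[
\bigl(\varphi(R^+,H\cup B)-\varphi(R,H\cup B)\bigr)+\tfrac p2|B|\le\tau .
\]
By~\eqref{eq:ridge}, it follows that $|B|\le4\tau K$, and that $v=\alpha^\top G+\xi$ outside $H\cup B$ with $\|\alpha\|^2+p\|\xi\|^2\le e^\tau$.

(b) Let $\rho=|R|$. If $\rho=0$, one color suffices. Otherwise let $\sigma_1,\dots,\sigma_\rho$ be the singular values of $G_{R,V\setminus H}$. The images $Gu$ lie in a box with sides $2\sqrt n\,\sigma_i$. Cover this box by cubes of side $1/\sqrt\rho$, and color $u$ by a cube containing $Gu$. Since $\rho\le n$ and $1/p\le n$, the number of colors is at most
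\[
\prod_i\bigl(1+2\sqrt{n\rho}\,\sigma_i\bigr)\le\prod_i3n^{3/2}\sqrt{1+p\sigma_i^2}=(3n^{3/2})^\rho e^{\varphi(R,H)/2}=e^{O(wt\ln n)} .
\]
This is at most $2^{d/10}$ by~\eqref{eq:assume}.
\end{proof}

\subsection{Leaving the hyperplane}

\begin{proposition}\label{prop:leave}
Let $C_k\subseteq\{\pm1\}^{Z_k}$, for $0\le k\le K$, be dense sets with $S=0$ on their product. Let $\cG$ be a set of at most $e^{t/2}$ forms whose linear parts lie in $\cF$. Suppose that all forms in $\cG$ are nonpositive on the product, and that at half or more of its points they are all at most $-1$. Then there is a point of $\{\pm1\}^V$ at which $S\ne0$ and all forms in $\cG$ are negative.
\end{proposition}

\begin{proof}
\emph{Step 1: creating slack.}
Choose $z=(x_1,\dots,x_K)$ uniformly from $C_1\times\dots\times C_K$. Fix $g\in\cG$ with linear part $v_g$, and let
\[
D_k=\max_{x\in C_k}\langle v_g,x\rangle-\langle v_g,x_k\rangle\qquad(k\in[K]).
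\]
Let $\gamma_k\ge0$ be the least number with $\Pr[D_k>\gamma_k]\le\delta$. Then $\Pr[D_k\ge\gamma_k]\ge\delta$. Let $\gamma$ be a median of $\gamma_1,\dots,\gamma_K$, and let $\beta_g$ be the least power of two that is at least $\max\{\gamma,1/K\}$. Since $\gamma\le2nW$, we have $v_g/\beta_g\in\cF^*$. The restriction of this vector to $Z_k$ is thin on $C_k$ whenever $\gamma_k\le\gamma$, hence for at least half of the $k$.

At least half of the independent variables $D_k$ satisfy $\Pr[D_k\ge\gamma]\ge\delta$. By Chernoff's bound, $\sum_kD_k\ge\delta K\gamma/4$ except with probability $e^{-\delta K/16}$. For large $\kappa$, this holds for all $g$ at once with probability at least $3/4$. Let $A$ be the set of $s\in C_0$ with $g(s,z)\le-1$ for all $g$. By hypothesis, $|A|\ge|C_0|/4$ with probability at least $1/3$. Fix $z$ with both properties.

Since $g$ is nonpositive on the whole product, $g(s,z)\le-\sum_kD_k$ for $s\in C_0$. Thus
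\begin{equation}\label{eq:slack}
g(s,z)\ \le\ -\max\{1,\delta K\gamma/4\}\ \le\ -\delta K\beta_g/8\qquad\text{for all }s\in A,\ g\in\cG .
\end{equation}

\emph{Step 2: local constraints.}
Apply Lemma~\ref{lem:decomp} to the vectors $v_g/\beta_g$. We obtain $G$, $H$, a coloring, and $B_g,\alpha_g,\xi_g$ for each $g$. Remove from $A$ every $s$ that violates
\begin{equation}\label{eq:typ}
|\langle\xi_g,s\rangle|\le9\sqrt t\,\|\xi_g\|\qquad\text{for all }g\in\cG .
\end{equation}
Apply Hoeffding's bound and~\eqref{eq:dense} to each third of $Z_0$. The removed points form at most a fraction $e^{t/2}\cdot3e^t\cdot2e^{-9t/2}<1/8$ of $C_0$. So we still have $|A|\ge|C_0|/8$.

Let $Y=Z_0\setminus H$. The \emph{type} of $s\in\{\pm1\}^{Z_0}$ consists of $s|_{Z_0\cap H}$ and the color of $s|_Y$. For a type $\omega$, let $\Psi_\omega$ be the following condition on an assignment to $Y$:
\begin{center}
for every $g\in\cG$, it agrees on $B_g\cap Y$ with some member of $A$ of type $\omega$.
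\end{center}
This is a CNF of width at most some $h=O(K)$, where we take $h\ge1$. Each member of $A$ satisfies the CNF of its own type.

\emph{Step 3: finding free variables.}
Choose $s\in A$ uniformly. Independently, form $Q\subseteq Y$ by including each variable with probability $\pi=2^{-200}/(c_0h)$. Let $T$ consist of the first variable of $Q$ on each level that $Q$ meets. Call $u\in\{\pm1\}^T$ \emph{typical} if $|\langle\xi_g,u\rangle|\le3\sqrt t\,\|\xi_g\|$ for all $g$. We claim that, with positive probability, all of the following hold.
\begin{enumerate}
\item[(i)] $|T|\ge d/2$.
\item[(ii)] After $Y\setminus Q$ is fixed according to $s$, the CNF of the type of $s$ has a decision tree of depth at most $d/100$.
\item[(iii)] The vector $s|_T$ is typical. For every $F\subseteq T$ with $|F|\le d/100$, some other typical vector of the same color agrees with it on $F$.
\end{enumerate}

For (i), note that $|H|\le Nd/80$ by~\eqref{eq:assume}. So at least $0.9d$ levels contain at least $N/8$ variables of $Y$. Each of them is missed by $Q$ with probability at most $e^{-\pi N/8}\le1/100$. By Markov's inequality, (i) fails with probability at most $1/40$.

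For (ii), first let $s$ be uniform in $\{\pm1\}^{Z_0}$. Condition on $s|_{Z_0\cap H}$, and apply Fact~\ref{fact:switch} to the CNF of each color. The failure probability is at most $2^{d/10}2^{-2d}$. Conditioning on $s\in A$ multiplies this by at most $8e^t2^d$, which leaves at most $8e^t2^{-0.9d}$.

For (iii), fix $T$ satisfying (i). A typical vector that violates the second requirement is determined by its color, the set $F$, and its values on $F$. So the number of such vectors is at most
\[
2^{d/10}\sum_{i\le d/100}\binom di2^i\ \le\ 2^{d/5}.
\]
Since $Z_0\setminus T$ contains a transversal, we may use~\eqref{eq:dense}. Together with Hoeffding's bound, it shows that (iii) fails with probability at most $8e^t(2e^{-4t}+2^{-0.3d})$. The three failure probabilities have sum less than $1$, which proves the claim.

\emph{Step 4: the new point.}
Fix $s$ and $Q$ satisfying (i)--(iii). Let $F$ be the set of variables of $T$ that the tree in (ii) reads on input $s$, and let $u\ne s|_T$ be given by (iii). Obtain $y$ from $s$ by replacing $s|_T$ with $u$. By~\eqref{eq:inj}, $S(y,z)\ne S(s,z)=0$.

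The tree follows the same path on $y$ as on $s$, so $y$ satisfies the CNF of the type of $s$. Fix $g\in\cG$. There is then an $s'\in A$, of the same type as $s$, such that $y-s'$ vanishes on $H\cup B_g$. We have
\[
y-s'=(u-s|_T)+(s-s'),\qquad s-s'=s|_Y-s'|_Y,
\]
so the coloring gives $\|G(y-s')\|\le2$. Typicality of $u$ and $s|_T$, together with~\eqref{eq:typ} for $s$ and $s'$, gives $|\langle\xi_g,y-s'\rangle|\le24\sqrt t\,\|\xi_g\|$. By Lemma~\ref{lem:decomp}(a),
\[
\frac{g(y,z)-g(s',z)}{\beta_g}\ \le\ 2\|\alpha_g\|+24\sqrt t\,\|\xi_g\|\ =\ O(\sqrt{Kt})\ =\ O(K/\sqrt\kappa).
\]
For large $\kappa$ this is less than $\delta K/8$. By~\eqref{eq:slack} for $s'$, we conclude that $g(y,z)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:finish}

Let $f=\SUM_{N,d}$. In either model there are at most $m+1$ real forms $E_i$, and for each of them a set $\cG_i$ of at most $m+1$ integer-valued forms, with two properties:
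\begin{itemize}
\item if $f(x)=1$ and $E_i(x)=\min_jE_j(x)$, then all forms in $\cG_i$ are negative at $x$;
\item if all forms in $\cG_i$ are negative at $x$, then $f(x)=1$.
\end{itemize}
For an $\mpPTF$, take the forms $2L_i$ and $2R_j+1$. To $2L_i$ attach the set $\{2L_i-2R_j-1\}_j$, and to each $2R_j+1$ attach the constant form $1$. For a decision list, append the true query $q_{m+1}=0$ with output $0$. Take $E_i=-\lambda^{-i}(2q_i+1)$ with $\lambda$ large, so that the minimum is attained exactly at the first true query, as in~\cite{HP}. Let $\cG_i=\{q_1,\dots,q_{i-1},-q_i-1\}$ if query $i$ has output $1$, and $\cG_i=\{1\}$ otherwise.

In the $\pm1$ encoding, the linear coefficients of the forms in each $\cG_i$ are at most $2W$ in absolute value. We rename this bound $W$. If the theorem fails for a sufficiently small $c$, then~\eqref{eq:assume} holds.

Let $\cF$ consist of the linear parts of all forms in the sets $\cG_i$, together with their negatives. Take the partition of Lemma~\ref{lem:partition}, and apply Lemma~\ref{lem:product} to the forms $E_i(x)+E_{i'}(-x)$. This gives a pair $(i,i')$ and a product of dense sets on which $S=0$ and on which both $E_i(x)$ and $E_{i'}(-x)$ are minimal. On this product $f(x)=f(-x)=1$. So all forms in
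\[
\cG=\cG_i\cup\{x\mapsto g(-x):g\in\cG_{i'}\}
\]
are negative there, and by integrality they are at most $-1$.

Proposition~\ref{prop:leave} now gives a point $x$ with $S(x)\ne0$ at which all forms in $\cG$ are negative. But then $f(x)=f(-x)=1$, which forces $S(x)=0$. This is a contradiction.\qed

\section{Conclusion}

Real anchors are as powerful as min-plus threshold functions without any closure. Their precision cannot be exchanged for polynomially many further anchors, even for a single threshold gate. For $\SUM_{N,d}$ we found the rate of exchange up to logarithmic factors in the exponent.

Two questions remain. Does some threshold function need bit-complexity $\widetilde\Omega(n/\log m)$ with $m$ anchors, matching the upper bound of Corollary~\ref{cor:worst} for all $m$? By Corollary~\ref{cor:tight}, the family $\SUM_{N,d}$ cannot show this. And can the exponent $1/4$ in Theorem~\ref{th:rational} be raised to $1/2$?

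\appendix

\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:closure}}\label{app:closure}

On the cube, $\Delta(x,p)=\sum_a(1-2p_a)x_a+\|p\|^2$ is a form in $x$. As observed in~\cite{HLT,DPR}, an $\NN$ representation is therefore an $\mpPTF$ with one term per anchor. If the bit-complexity is $b$, multiplying by $4^b$ gives integer coefficients of size $n2^{O(b)}$.

For the other direction, double all terms of the given $\mpPTF$ and add $1$ to those on the right. Label the left terms $1$ and the right terms $0$. We get integer forms $L_1,\dots,L_m$ such that forms with different labels never tie, and the smallest form has label $f(x)$. They are bounded in absolute value by $U=3(n+1)W$ on $[0,1]^n$.

Write $x=(x',\epsilon)$ with $\epsilon=x_n$, and let $o=(\frac12,\dots,\frac12)\in\RR^{n-1}$. Then
\[
L_i(x)+U=\langle a_i,x'-o\rangle+\beta_{i,\epsilon},\qquad\text{where }\|a_i\|_1\le U\text{ and }0\le\beta_{i,\epsilon}\le2U .
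\]
Let $\eta$ be a power of two between $1/(200U^2)$ and $1/(100U^2)$. Round $\sqrt{\eta\beta_{i,\epsilon}}$ down to a multiple $s_{i,\epsilon}$ of $\eta/128$, so that $0\le s_{i,\epsilon}\le1/10$. For each $i$ and $\epsilon$, give the label of $L_i$ to the anchor
\[
p_{i,\epsilon}=\bigl(o-\eta a_i/2,\ |\epsilon-s_{i,\epsilon}|\bigr).
\]
These anchors have bit-complexity $O(\log(nW))$. For $x=(x',\epsilon)$,
\[
\Delta(x,p_{i,\epsilon})-\frac{n-1}4=\eta\langle a_i,x'-o\rangle+\frac{\eta^2\|a_i\|^2}4+s_{i,\epsilon}^2 .
\]
The right side is within $\eta/100$ of $\eta(L_i(x)+U)$, and in particular it is below $1/10$. On the other hand,
\[
\Delta(x,p_{j,1-\epsilon})-\frac{n-1}4\ \ge\ -\eta U+(9/10)^2\ >\ \frac12 .
\]
So the anchors $p_{i,\epsilon}$ are closer to $x$ than all the others, and their distances respect every strict inequality among the integers $L_i(x)$. The nearest anchors thus have label $f(x)$. The class equalities follow, using~\eqref{eq:DPR} for $\overline{\HNN}$.\qed

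\begin{remark}\label{rem:kNN}
In a $\kNN$ representation, the output is the majority label among the $k$ nearest anchors, which are assumed to be unambiguous. After a substitution of variables, the distances are still forms. Perturb and scale them to integer forms with pairwise distinct values, keeping the same $k$ smallest at every input. The construction above preserves their order. Hence $\kNN=\overline{\kNN}$, and the equality $\overline{\kNN}=\mathsf{kSTAT}$ of~\cite{DPR} also holds without the closure.
\end{remark}

\subsection{Proof of Theorem~\ref{th:upper}}\label{app:upper}

(a) Let $B=2^\ell$ and $q=\lceil D/\ell\rceil$. Expanding the weights and the threshold in base $B$ gives $f(x)=\ind[\sum_{j<q}B^jz_j(x)\ge0]$, where each form $z_j$ has integer coefficients of absolute value at most $B-1$. Define carries by $c_0=0$ and $c_{j+1}=\lfloor(z_j+c_j)/B\rfloor$. By induction $|c_j|\le n+1$, and $f(x)=\ind[c_q\ge0]$. Therefore $f(x)$ is determined by the outcomes of the tests $z_j(x)\ge\theta$, for $j<q$ and $\theta$ in
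\[
\Theta=\{Bc'-c:\ c,c'\in\ZZ,\ |c|,|c'|\le n+1\}.
\]
At most $(|\Theta|+1)^q=n^{O(q)}$ patterns of outcomes occur. For each of them take the term
\[
\sum_{j<q}\ \sum_{\theta\in\Theta}\pm\bigl(2z_j(x)-2\theta+1\bigr),
\]
with a minus sign exactly for the tests that succeed in the pattern. Put it on the left if $f=1$ on this pattern, and on the right otherwise. At any $x$, the unique smallest term is the one for the pattern of $x$, since it makes every summand negative. The weights are at most $B\poly(n,D)$.

\medskip
(b) Let $z_j$ be the sum of the $j$th digits of $X_1,\dots,X_N$, minus $N/2$. Put $T_j=\sum_{i\ge j}2^{i-j}z_i$, so that $\SUM_{N,d}=\ind[T_0\ge0]$. Let $j^*$ be the largest $j$ with $|T_j|\ge N$, or $0$ if there is none. Since $|z_i|\le N/2$, the function equals $\ind[T_{j^*}\ge0]$. Also, $T_j=2T_{j+1}+z_j$ gives $|T_j|<3N$ for all $j\ge j^*$.

Let $\ell=\lceil\log_2(6N)\rceil$, and let $T'_j$ be the residue of $T_j$ modulo $2^\ell$ in $[-2^{\ell-1},2^{\ell-1})$. It depends only on the digits in positions $j,\dots,j+\ell-1$, which are at most $N\ell$ variables. It equals $T_j$ for $j\ge j^*$.

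For each $j>0$, consider the assignments to these variables with $|T'_j|\ge N$. For $j=0$, consider all assignments. For each of them take the term
\[
d\cdot(\text{number of these variables that disagree with the assignment})-j,
\]
and put it on the left exactly if $T'_j\ge0$. Terms with a disagreement are positive, and the others equal $-j$. So the unique smallest term is the one of index $j^*$ that agrees with the input. There are at most $d\,2^{N\ell}$ terms, with polynomial weights.\qed

\subsection{Proof of Theorem~\ref{th:rational}}\label{app:rational}

We follow Section~\ref{sec:finish}. Let the $E_i$ be the squared distances to the anchors. If anchor $i$ has label $1$, let $\cG_i$ consist of the forms $E_i-E_j$ for the anchors $j$ of label $0$. Otherwise let $\cG_i=\{1\}$. In the $\pm1$ encoding, each linear coefficient of $E_i-E_j$ is a difference of two anchor coordinates. So it has absolute value at most $2^{r+1}$ and denominator at most $2^{2r}$.

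Put $\ell=100Kt$, $\Gamma=2^{2r(6\ell+K+1)}$ and $W=2^{r+1}\Gamma$. Then $w=O(\kappa rt^2)$, so~\eqref{eq:assume} holds if the theorem fails for a sufficiently small $c$. Let $\cF$ consist of the linear parts of the forms in the sets $\cG_i$, multiplied by $\pm\Gamma$. As before, we obtain a product of dense sets $C_k$ on which $S=0$, and a set $\cG$ of forms that are negative on it and can all be negative only where $S=0$.

We will apply Proposition~\ref{prop:leave} to the forms $\Gamma g$ for $g\in\cG$. The only missing hypothesis is that, on half of the product, all $g\in\cG$ are at most $-1/\Gamma$. In arranging this we may change the constant term of $g$, provided that the set of Boolean points where $g$ is negative stays the same.

Fix $g\in\cG$ with linear part $v$. A \emph{cell} is the intersection of a part with a level. A \emph{move} is one of the following:
\begin{itemize}
\item two variables $a,a'$ in one cell, with \emph{states} $\pm(1,-1)$ and \emph{value} $v_a-v_{a'}$;
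\item two variables $a,a'$ in one cell and a variable $a''$ on the next level of the same part, with states $\pm(1,1,-1)$ and value $v_a+v_{a'}-v_{a''}$.
\end{itemize}
Switching a move between its two states preserves every $S_{Z_k}$ and changes $g$ by twice the value, up to sign. We choose disjoint moves greedily. Let $M$ be the least common denominator of the coefficients of the variables used so far, initially $1$. If some move on unused variables has value outside $\frac1M\ZZ$, choose it. Stop when there is none, or after $\ell$ moves.

\emph{Case 1: fewer than $\ell$ moves are chosen.}
Modulo $\frac1M\ZZ$, the unused variables of any one cell have equal coefficients. If a cell has no used variable, the unused coefficients in the cell above it are congruent to twice its coefficients. Pick one unused variable, where possible, from each cell that is on level $0$ or directly above a cell with a used variable. This picks at most $K+1+3\ell$ variables. Let $M'\le\Gamma$ be the least common multiple of $M$ and the denominators of their coefficients.

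By induction on the level, all entries of $v$ lie in $\frac1{M'}\ZZ$. So the values of $g$ on the cube lie in one coset of $\frac2{M'}\ZZ$. Shift $g$ so that the largest negative element of this coset becomes $-1/M'$. The set where $g$ is negative is unchanged, and $g\le-1/\Gamma$ on all of it.

\emph{Case 2: $\ell$ moves are chosen.}
Every nonempty signed sum of their values is nonzero, by the choice of the last move that it involves. Such a sum is a multiple of $1/M$, and $M\le\Gamma$, so its absolute value is at least $1/\Gamma$.

Choose one variable uniformly from every cell. Cells have at least six variables, so each move avoids the chosen variables with probability at least $1/2$. We can therefore fix a transversal in every part and keep $\ell/2$ moves that avoid all these transversals. Let $J(x)$ be the number of kept moves that are in one of their two states at $x$. For uniform $x$ these events are independent and have probability at least $1/4$ each. Hence $\mathbb E[2^{-J(x)}]\le(7/8)^{\ell/2}$.

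Let $\Omega$ be the set of inputs on which each $S_{Z_k}$ takes the same value as on $C_k$. Switching kept moves partitions $\Omega$ into classes, and the class of $x$ has size $2^{J(x)}$. Within a class the values of $g$ are at least $2/\Gamma$ apart, so at most one point has $|g|<1/\Gamma$. Now $J$ ignores the transversals, and by~\eqref{eq:inj} deleting them is injective on $\Omega$. So the number of points of $\Omega$ with $|g|<1/\Gamma$ is at most
\[
\sum_{x\in\Omega}2^{-J(x)}\ \le\ 2^{n-(K+1)d}\,(7/8)^{\ell/2}.
\]
The product of the $C_k$ has at least $e^{-t(K+1)}2^{n-(K+1)d}$ points. So $g\le-1/\Gamma$ on all but a fraction $e^{t(K+1)}(7/8)^{50Kt}\le e^{-t}$ of it.

\medskip
A union bound over the at most $e^{t/2}$ forms in $\cG$ gives the missing hypothesis. Proposition~\ref{prop:leave} then yields a point with $S\ne0$ at which all forms in $\cG$ are negative, a contradiction.\qed

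\end{document}
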